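\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[High moments of zeta sums: a short proof]
{A short proof of the lower bound for high moments of zeta sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be large, $2\le x\le T$ and $L=\min(x,T/x)$. Dong, Wang and Zhang
showed that
\[
 \frac1T\int_T^{2T}\Big|\sum_{n\le x}n^{-it}\Big|^{2k}\,dt
 \gg_k x^k(\log(2L))^{(k-1)^2}
\]
for every real $k\ge2$. We give a short proof for the same $k$ and $x$,
based on the mean-value theorem for Dirichlet polynomials and Mertens'
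estimates. The primes are divided into blocks so thin that one linear
factor per block can replace the usual truncated exponentials.
\end{abstract}

\maketitle

\section{Introduction}

A Steinhaus random multiplicative function $f(n)$ is the standard model
for both $\chi(n)$ and $n^{-it}$. Its high moments were determined by
Harper \cite{Harper19}: for real $k\ge1$,
\[
 \mathbb E\Big|\sum_{n\le x}f(n)\Big|^{2k}\asymp_k x^k(\log x)^{(k-1)^2}.
\]
For real $k\ge2$, Szab\'o \cite{Szabo} obtained a lower bound of this
shape for character sums to a prime modulus. To state the analogue for
zeta sums, let
\[
 S_x(t)=\sum_{n\le x}n^{-it},\qquad
 M_k(x,T)=\frac1T\int_T^{2T}|S_x(t)|^{2k}\,dt,\qquad L=\min(x,T/x).
\]
The purpose of this note is a simple proof of the following theorem of
Dong, Wang and Zhang \cite[Theorem~1.1]{DWZ}.

\begin{thm}\label{thm:main}
Let $k\ge2$ be real and let $T$ be sufficiently large. Then
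\[
 M_k(x,T)\gg_k x^k(\log(2L))^{(k-1)^2}
\]
uniformly for $2\le x\le T$.
\end{thm}

Under the Riemann hypothesis this is sharp for $k>2$
\cite[Theorem~1.2]{DWZ}. Dong, Wang, Zhang and Zhao have since studied
multiplicative weights \cite{DWZZ1} and the range $1\le k\le2$
\cite{DWZZ2}.

The lower bounds for real $k$ in \cite{Szabo,DWZ,DWZZ1} rest on one
construction. A power of an Euler product is imitated by a product of
truncated exponentials, one for each block of primes, as in
\cite{Harper13,HS}. This product is averaged over shifts and used as a
weight in H\"older's inequality, following the method of Rudnick and
Soundararajan \cite{RuS}. The numerator of the resulting bound is
estimated in the random model by conditioning, a lower-bound sieve,
Rankin's trick and Parseval's formula, and then the truncation errors
have to be removed. The denominator needs a decomposition according to
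the size of every block sum, with three kinds of majorant.

We keep Szab\'o's plan of averaging a weight over shifts and estimating
its two-point correlations, but we build the weight from
\begin{equation}\label{eq:R}
 R(t)=\prod_{j\ge1}\Bigg(1+(k-1)
 \sum_{y^{1/(j+1)^2}<p\le y^{1/j^2}}\frac1{p^{1/2+it}}\Bigg),
 \qquad y=L^{1/5}.
\end{equation}
This Dirichlet polynomial has length at most $y^2$, because
$\sum j^{-2}<2$. On the other hand, if $V_j$ is the sum of $1/p$ over
the $j$th block, then $\sum V_j^2\ll1$. Hence an error $O(V_j^2)$ in the
$j$th factor of a mean value costs only a constant overall, and each
factor need only be computed to first order. There is no truncation error
to estimate, and one polynomial inequality of fixed degree handles the
fractional powers for all $t$. Moreover, the coefficients of $R$ are
non-negative, so the numerator can be bounded by discarding terms. The
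random model is not used.

The shape of \eqref{eq:R} is that of a classical Riesz product.
Truncating separately in each block of primes is familiar from the
Brun--Hooley sieve \cite{FH}, and products of polynomials of decreasing
lengths were used for real moments by Radziwi\l\l\ and Soundararajan
\cite{RaS}. For bounded $L$ we reproduce the short second-moment argument
of \cite{DWZ}.

\section{Proof of the lower bound}

Implied constants may depend on $k$ but on nothing else. Write
$\av{F}=T^{-1}\int_T^{2T}F(t)\,dt$. We say that
$D(t)=\sum_{n\le N}a_nn^{-it}$ has length at most $N$, and put
$\|D\|^2=\sum|a_n|^2$. The mean-value theorem \cite{MV74} states that
\begin{equation}\label{eq:mv}
 \av{|D|^2}=\big(1+O(N/T)\big)\|D\|^2 .
\end{equation}
We also need two classical estimates for primes:
\begin{align}
 \sum_{p\le z}\frac1p&=\log\log z+b_0+O\Big(\frac1{\log z}\Big)
 &&(z>1),\label{eq:mertens}\\
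 \sum_{p\le z}\frac{\cos(h\log p)}p
 &\le\log\frac{\log z}{1+|h|\log z}+O(1)
 &&(z\ge2,\ |h|\le2).\label{eq:cos}
\end{align}
The first, with a constant $b_0$, is Mertens' theorem
\cite[Theorem~2.7]{MV07}; it is trivial for $1<z<2$. For the second,
Mertens' estimates show that the sum equals
$\log|\zeta(1+1/\log z+ih)|+O(1)$, and $\zeta(s)\ll1/|s-1|$ for bounded
$s$. All our smoothing is done with
\[
 K(u)=\max(0,1-|u|),\qquad
 \widehat K(\xi)=\int K(u)e^{-iu\xi}\,du
 =\Big(\frac{\sin(\xi/2)}{\xi/2}\Big)^2\ge0 .
\]

We begin by showing that
\begin{equation}\label{eq:baseline}
 M_k(x,T)\gg x^k\qquad(2\le x\le T).
\end{equation}
The weight $w(t)=2K(2t/T-3)$ is supported on $[T,2T]$, with $\av w=1$
and $|\av{w(t)e^{-i\xi t}}|=\widehat K(T\xi/2)\ll(T\xi)^{-2}$. Let
$N=\lceil cx\rceil\le x$, where $0<c\le1/2$. Since
$|\log(n/m)|^{-1}\le1+m/|n-m|$ for $n\ne m$, every integer $1\le m\le N$
satisfies
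\[
 \av{w(t)S_x(t)m^{it}}=1+O\Big(\frac{x+m^2}{T^2}\Big)
 =1+O\Big(c^2+\frac1T\Big).
\]
Fix $c$ small and sum over $m$. For large $T$, Cauchy--Schwarz and
\eqref{eq:mv} give
\[
 N^2\ll\big|\av{wS_x\overline{S_N}}\big|^2
 \ll\av{|S_x|^2}\av{|S_N|^2}\ll N\av{|S_x|^2}.
\]
Thus $\av{|S_x|^2}\gg x$, and \eqref{eq:baseline} follows from H\"older's
inequality. From now on we may therefore suppose that $L\ge L_0$, a large
absolute constant.

\subsection{Thin blocks of primes}

Let $y=L^{1/5}$, $y_j=y^{1/j^2}$ and $I_j=(y_{j+1},y_j]$. Throughout, $j$
runs over the finitely many positive integers with $y_j\ge2$, so each
prime $p\le y$ lies in exactly one $I_j$. Put
\[
 \alpha=k-1,\qquad P_j(t)=\sum_{p\in I_j}p^{-1/2-it},\qquad
 V_j=\sum_{p\in I_j}\frac1p .
\]
As $\prod_jy_j\le y^{\pi^2/6}\le y^2$, the product \eqref{eq:R} expands as
\[
 R(t)=\prod_j\big(1+\alpha P_j(t)\big)
 =\sum_{n\le y^2}\frac{r(n)}{n^{1/2+it}},\qquad r(n)\ge0 .
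\]

\begin{lemma}\label{lem:blocks}
We have $\sum_jV_j=\log\log y+O(1)$ and $\sum_jV_j^2\ll1$.
\end{lemma}

\begin{proof}
The first assertion is \eqref{eq:mertens}. The same estimate gives
\[
 V_j=2\log\Big(1+\frac1j\Big)+O\Big(\frac1{\log y_{j+1}}\Big)
 \ll\frac1j+\frac1{\log y_j}.
\]
Multiply by $V_j$ and sum over $j$. By Cauchy--Schwarz,
\[
 \sum_jV_j^2\ll\sum_j\frac{V_j}j+\sum_p\frac1{p\log p}
 \ll\Big(\sum_jV_j^2\Big)^{1/2}+1,
\]
which implies the second assertion.
\end{proof}

\subsection{H\"older reduction}

Let $\beta=k/(k-1)\in(1,2]$, and for $s>0$ define
\[
 A_s(t)=\int K(u)|R(t+u)|^s\,du .
\]
We have $2=(1-2/k)\cdot2\beta+(2/k)\cdot\beta$, and $1-2/k\ge0$. So
H\"older's inequality in $u$ gives
$A_2\le A_{2\beta}^{1-2/k}A_\beta^{2/k}$. H\"older's inequality in $t$,
with weights $1/k$, $1-2/k$ and $1/k$, then gives
\begin{equation}\label{eq:holder}
 M_k(x,T)\ge
 \frac{\av{|S_x|^2A_2}^k}{\av{A_{2\beta}}^{k-2}\av{A_\beta^2}} .
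\end{equation}

\subsection{The numerator}

\begin{proposition}\label{prop:num}
We have $\av{|S_x|^2A_2}\gg x(\log y)^{k^2-2}$.
\end{proposition}

\begin{proof}
For fixed $u$, the polynomial $S_x(t)R(t+u)$ has length at most
$xy^2\le TL^{-3/5}$. Given $m$ and $n$, the equation $am=bn$ has
$\lfloor x\gcd(m,n)/\max(m,n)\rfloor$ solutions in positive integers
$a,b\le x$. Apply \eqref{eq:mv} and integrate against $K(u)$. Since $L_0$
is large, we obtain
\[
 \av{|S_x|^2A_2}\ge\frac12\sum_{m,n\le y^2}\frac{r(m)r(n)}{\sqrt{mn}}\,
 \widehat K\Big(\log\frac mn\Big)
 \Big\lfloor\frac{x\gcd(m,n)}{\max(m,n)}\Big\rfloor .
\]
Every term is non-negative, and each floor is at least half its argument
because $y^2\le x$. Keep only the pairs $m,n$ lying in a common interval
$B_\nu=[2^\nu,2^{\nu+1})$, $\nu\ge0$. For these,
$\widehat K(\log(m/n))\gg1$ and $\max(m,n)\le2\sqrt{mn}$. Writing $[m,n]$
for the least common multiple, we get
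\begin{equation}\label{eq:dyadic}
 \av{|S_x|^2A_2}\gg x\sum_\nu\sum_{m,n\in B_\nu}\frac{r(m)r(n)}{[m,n]} .
\end{equation}

As in Selberg's sieve, the inner sum is the mean over integers $\ell$ of
the periodic function $(\sum_{n\mid\ell,\,n\in B_\nu}r(n))^2$. Only
$O(\log y)$ values of $\nu$ contribute, so by Cauchy--Schwarz
\[
 \sum_\nu\Big(\sum_{n\mid\ell,\ n\in B_\nu}r(n)\Big)^2
 \gg\frac1{\log y}\Big(\sum_{n\mid\ell}r(n)\Big)^2 .
\]
Take the mean over $\ell$ and insert the result in \eqref{eq:dyadic}. The
sum that appears factors over the blocks:
\[
 \av{|S_x|^2A_2}\gg\frac x{\log y}\sum_{m,n}\frac{r(m)r(n)}{[m,n]}
 =\frac x{\log y}\prod_j
 \Big(1+2\alpha V_j+\alpha^2\sum_{p,p'\in I_j}\frac1{[p,p']}\Big).
\]
Discard the terms with $p\ne p'$. Since $2\alpha+\alpha^2=k^2-1$, the
$j$th factor is at least
\[
 1+(k^2-1)V_j=\exp\big((k^2-1)V_j+O(V_j^2)\big).
\]
By Lemma~\ref{lem:blocks} the product is $\gg(\log y)^{k^2-1}$, as
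required.
\end{proof}

\subsection{The denominator}

One estimate controls both means in the denominator of \eqref{eq:holder}.

\begin{proposition}\label{prop:den}
Uniformly for $|u|,|v|\le1$,
\[
 \av{|R(t+u)R(t+v)|^\beta}
 \ll\frac{(\log y)^{k^2}}{(1+|u-v|\log y)^{k^2/2}} .
\]
\end{proposition}

\begin{proof}
Let $Q(z)=\sum_{d=0}^3\binom{\beta/2}dz^d$. There is a constant $C>0$
such that
\begin{equation}\label{eq:majorant}
 |1+z|^\beta\le|Q(z)|^2+C|z|^4\qquad\text{for all }z\in\mathbb C .
\end{equation}
For $|z|\le1/2$ this follows from $(1+z)^{\beta/2}=Q(z)+O(|z|^4)$. For
$|z|>1/2$ the left side is at most $(3|z|)^2\le36|z|^4$.

Put $X_j=P_j(t+u)$, $Y_j=P_j(t+v)$ and
$Z_j=(1+\alpha X_j)(1+\alpha Y_j)-1$, all viewed as Dirichlet polynomials
in $t$. By \eqref{eq:majorant},
\[
 |R(t+u)R(t+v)|^\beta\le\prod_j\big(|Q(Z_j)|^2+C|Z_j^2|^2\big).
\]
Multiplied out, the right side is a positive linear combination of terms
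$|\prod_jD_j|^2$, where each $D_j$ is $Q(Z_j)$ or $Z_j^2$. The length of
$\prod_jD_j$ is at most $\prod_jy_j^6\le y^{\pi^2}<L^2\le T$. Also
$\|\prod_jD_j\|=\prod_j\|D_j\|$, because different $D_j$ involve disjoint
sets of primes. Applying \eqref{eq:mv} once to each term and reassembling
the product, we find that
\begin{equation}\label{eq:product}
 \av{|R(t+u)R(t+v)|^\beta}
 \ll\prod_j\big(\|Q(Z_j)\|^2+C\|Z_j^2\|^2\big).
\end{equation}

Since $\alpha\beta=k$, we can write
\begin{equation}\label{eq:Q}
 Q(Z_j)=1+\frac k2(X_j+Y_j)+E_j ,
\end{equation}
where $E_j$, like $Z_j^2$, is a linear combination with bounded
coefficients of the monomials $X_j^aY_j^b$ of degree $d=a+b$ between $2$
and $6$. Such a monomial is supported on products $n$ of $d$ primes from
$I_j$, and its coefficient at $n$ has modulus at most $d!/\sqrt n$. Hence
$\|X_j^aY_j^b\|^2\ll V_j^d\ll V_j^2$, as $V_j\ll1$ by
Lemma~\ref{lem:blocks}. It follows that
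$\|E_j\|^2+\|Z_j^2\|^2\ll V_j^2$.

The three terms in \eqref{eq:Q} are supported on $1$, on primes and on
composite numbers respectively. The $j$th factor in \eqref{eq:product} is
therefore
\[
 1+\frac{k^2}4\sum_{p\in I_j}\frac{|p^{-iu}+p^{-iv}|^2}p+O(V_j^2).
\]
By the inequality $1+\xi\le e^\xi$ and Lemma~\ref{lem:blocks}, the
product of these factors is
\[
 \ll\exp\Big(\frac{k^2}2\sum_{p\le y}\frac{1+\cos((u-v)\log p)}p\Big).
\]
The proposition now follows from \eqref{eq:mertens} and \eqref{eq:cos}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $L<L_0$, then \eqref{eq:baseline} suffices. Suppose that $L\ge L_0$.
Proposition~\ref{prop:den} with $u=v$ gives
$\av{A_{2\beta}}\ll(\log y)^{k^2}$. Since $k^2/2>1$, it also gives
\[
 \av{A_\beta^2}\ll(\log y)^{k^2}\int_{-1}^1\!\int_{-1}^1
 \frac{du\,dv}{(1+|u-v|\log y)^{k^2/2}}\ll(\log y)^{k^2-1}.
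\]
Inserting these bounds and Proposition~\ref{prop:num} in
\eqref{eq:holder}, we conclude that
\[
 M_k(x,T)\gg x^k(\log y)^{k(k^2-2)-(k-2)k^2-(k^2-1)}
 =x^k(\log y)^{(k-1)^2}.
\]
This is the theorem, because $\log y=\frac15\log L\gg\log(2L)$.
\end{proof}

\begin{remark}
The same proof gives Szab\'o's bound \cite[Theorem~1]{Szabo} for
character sums modulo a large prime $q$, with $2\le x\le q/2$. Replace
$T$ by $q$, $n^{-i(t+u)}$ by $\chi(n)n^{-iu}$, and $\av{\,\cdot\,}$ by
$(q-1)^{-1}\sum_{\chi\ne\chi_0}$. All the polynomials above then have
length less than $q$. For them \eqref{eq:mv} follows from orthogonality,
the missing term $\chi_0$ being bounded by Cauchy--Schwarz. The analogue
of \eqref{eq:baseline} holds because the second moment equals
$\lfloor x\rfloor-\lfloor x\rfloor^2/(q-1)\gg x$.
\end{remark}

\end{document}
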